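\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm0}{Theorem}[section]
\newtheorem{prop0}[thm0]{Proposition}
\newtheorem{lemma0}[thm0]{Lemma}
\newtheorem{coro0}[thm0]{Corollary}
\theoremstyle{definition}
\newtheorem{defn0}[thm0]{Definition}
\newtheorem{rem0}[thm0]{Remark}
\newtheorem{exa}[thm0]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cl}{Cl}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Smooth cubics and their Hessians]{Every smooth cubic in four or more variables is a direct sum or is determined by its Hessian}
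\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a global Torelli theorem for Hessians. A smooth cubic form in at least four variables is determined by its Hessian, among all cubic forms, unless it is a sum of two forms in disjoint sets of variables. On these cubics the Hessian map is an embedding, and the Hessian hypersurfaces are Calabi--Yau varieties with canonical singularities. We also find all fibres of the Hessian map on smooth cubics, and we show that the theorem fails for quartic surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\CC^{r+1}$. The Hessian map
$$h_{d,r}\colon\PP(\sym^dV^\vee)\dashrightarrow\PP(\sym^{(d-2)(r+1)}V^\vee)$$
assigns to a form $f$ the determinant $\Hess(f)$ of its matrix of second derivatives. In \cite{CO1} Ciliberto and Ottaviani asked for a description of the fibres of this map and of the closure of its image, the \emph{Hessian variety} $H_{d,r}$. They conjectured that $h_{d,r}$ is birational onto $H_{d,r}$ for $d\ge3$, $r\ge 2$ and $(d,r)\ne(3,2)$. They proved this for cubic surfaces in \cite{CO1} and for plane curves of degree $d\ge4$, $d\neq5$ in \cite{CO2}. See also \cite{Beo, DS}, and \cite{Br} for a partial result on cubic threefolds.

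Birationality concerns the general form, and does not tell whether a given hypersurface can be recovered from its Hessian. Here we decide this for every smooth cubic, in every dimension. A form is \emph{smooth} if its hypersurface is smooth. It is a \emph{direct sum}, or of Thom--Sebastiani type, if in suitable coordinates it is a sum of two forms in disjoint nonempty sets of variables. Let $U_r\subset\PP(\sym^3V^\vee)$ be the set of smooth cubics which are not direct sums. Our main result is the following.

\begin{thm0}\label{thm:main}
Let $r\ge3$ and let $f$ be a smooth cubic form in $r+1$ variables which is not a direct sum.
\begin{enumerate}
\item[(i)] If $g$ is any cubic form, smooth or not, and $\Hess(g)$ is a nonzero multiple of $\Hess(f)$, then $g$ is a multiple of $f$.
\item[(ii)] Up to congruence, the Hessian matrix of $f$ is the only symmetric matrix of linear forms with determinant $\Hess(f)$.
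\item[(iii)] The set $U_r$ is open, and $h_{3,r}$ maps it isomorphically onto an open subset of $H_{3,r}$.
\end{enumerate}
\end{thm0}

The exceptions are necessary. The direct sums $f_1+cf_2$, $c\ne0$, have proportional Hessians, and a smooth plane cubic is the Hessian of three cubics. Theorem \ref{thm:fibres} shows that these two facts account for all coincidences between Hessians of smooth cubics. The degree matters too: Example \ref{ex:quartic} gives two smooth quartic surfaces, neither a direct sum, with the same Hessian.

We also determine how singular the Hessian hypersurface $H_f=\{\Hess(f)=0\}$ can be.

\begin{thm0}\label{thm:CY}
Let $r\ge2$. For every smooth cubic $f$ the pair $(\PP^r,H_f)$ is log canonical. If $f$ is not a direct sum, then $H_f$ is a normal variety with trivial canonical bundle and canonical singularities.
\end{thm0}

For $r\ge4$ and $f\in U_r$, the abstract variety $H_f$ already determines the cubic up to projectivities (Corollary \ref{cor:abstract}).

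The method of \cite{CO2} uses special orbits of the orthogonal group and, as noted there, meets an obstruction in degree three. We work instead with the cokernel of the Hessian matrix. Two symmetric determinantal representations of $H_f$ differ by a divisor class of order at most two. Suppose that a general surface section of $H_f$ has only isolated double points. Because $f$ is smooth, the Hessian matrix has corank two at \emph{all} of these points. A count of lengths forces any other representation to behave in the same way, so the divisor class is Cartier on the surface, and then it is trivial by the Lefschetz theorem.

The harder part is to control the singularities of $H_f$ without any assumption of generality. If a component of $H_f$ has a degenerate Gauss map, we attach to a fibre of that map a module over a Clifford algebra. Finiteness of the polar map forces this algebra to act commutatively, and this splits $f$. So, if $f$ is not a direct sum, the monodromy of the polar map is generated by transpositions, and from this we bound the dimension of all rank loci of the Hessian matrix.

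The paper is organized as follows. In Section \ref{sec:quadrics} we prove Theorem \ref{thm:criterion}, a criterion for a linear system of quadrics to be determined by its discriminant. In Section \ref{sec:loci} we verify its assumptions for the polar quadrics of a cubic. Theorem \ref{thm:main} is proved in Section \ref{sec:fibres}, and Theorem \ref{thm:CY} in Section \ref{sec:sing}. We work over $\CC$.

We owe several ideas to earlier work. The correspondence $\Gamma$ of Section \ref{sec:loci} was studied by Adler \cite[Appendix IV]{AR} and by Bricalli, Favale and Pirola \cite{BFP1, BFP2}. These last authors showed that $H_f$ is reduced and singular exactly where the corank is at least two. Extending a theorem of Segre \cite{Seg}, they proved for $r\le5$ that $H_f$ is irreducible and normal when $f\in U_r$, and they expected this for all $r$. We need a sharper statement, which also bounds the locus of triple points, and Theorem \ref{thm:loci} proves it for all $r$. The description of symmetric matrices by self-dual sheaves is classical, see \cite{Cat, Bea}. Uniqueness of the symmetric representation is known for quartic symmetroids with ten nodes \cite{BHORS}, and finiteness for general symmetroids \cite{BR}. For background on Hessians we refer to \cite{Dol}.

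\section{Linear systems of quadrics determined by their discriminant}\label{sec:quadrics}

Let $W$ and $V$ be vector spaces with $\dim V=n\ge2$, and let $A\colon W\to\sym^2V^\vee$ be a linear map. We view $A$ as a symmetric $n\times n$ matrix of linear forms on $W$. Put $\Delta=\det A$. For $x\in W$ put $K_x=\ker A(x)$, and call $\dim K_x$ the \emph{corank} of $x$. Let $D_k\subset\PP(W)$ be the set of points of corank at least $k$. The empty set has infinite codimension.

\begin{defn0}
We call $A$ \emph{regular} if, for every $x\neq0$, the quadrics $A(w)$, $w\in W$, have no common zero in $\PP(K_x)$.
\end{defn0}

This says that the equation $A(x)(v,v)=0$ defines a smooth hypersurface of $\PP(W)\times\PP(V)$. So, by Bertini's theorem, the restriction of a regular $A$ to a general subspace of $W$ is regular. A system without base points is regular.

\begin{lemma0}\label{lem:cone}
Let $A$ be regular and let $x\ne0$ have corank $c$. Then $\Delta$ has multiplicity $c$ at $x$, and its leading form is a nonzero multiple of $w\mapsto\det(A(w)|_{K_x})$. If $c=2$, this quadratic form has rank at least two.
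\end{lemma0}

\begin{proof}
Write $V=K_x\oplus V'$. The form $A(x)$ is nondegenerate on $V'$, and a block expansion gives
$$\Delta(x+w)=\det(A(x)|_{V'})\det(A(w)|_{K_x})+\text{terms of degree $>c$ in $w$}.$$
The quadrics $A(w)|_{K_x}$ have no base point, so the general one is nondegenerate by Bertini's theorem. If $c=2$ they contain a pencil without base points, and such a pencil has two distinct singular members.
\end{proof}

We will use the following theorem of Goto--Tachibana \cite{GT} and J\'ozefiak \cite{Joz}. Let $B$ be a symmetric $n\times n$ matrix of linear forms over a polynomial ring $\mathcal R$, and let $I$ be the ideal of its minors of order $n-1$. Then $\codim I\le3$, and if equality holds there is an exact sequence
\begin{equation}\label{eq:joz}
0\to \mathcal R(-n-1)^{\binom n2}\to \mathcal R(-n)^{n^2-1}\to \mathcal R(-n+1)^{\binom{n+1}2}\to I\to0 .
\end{equation}
Here the middle map sends a traceless matrix $N$ to $BN+N^TB$, and the map onto $I$ sends a symmetric matrix $B'$ to $\tr(\adj(B)B')$. Hence, when $\codim I=3$:
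\begin{enumerate}
\item[(J1)] the only constant symmetric matrix $B'$ with $\tr(\adj(B)B')=0$ is zero;
\item[(J2)] a symmetric matrix $B'$ of linear forms with $\tr(\adj(B)B')=0$ equals $BN+N^TB$ for a constant matrix $N$;
\item[(J3)] if there are four variables, $I$ defines a subscheme of $\PP^3$ of length $\binom{n+1}3$.
\end{enumerate}

For the rest of this section we assume that
\begin{equation}\label{eq:hyp}
A\text{ is regular},\qquad\dim W\ge4,\qquad\codim D_2\ge3,\qquad\codim D_3\ge4 .
\end{equation}
Fix a general linear subspace $\Lambda\cong\PP^3$ of $\PP(W)$, and let $S\subset\Lambda$ be the surface $\Delta=0$, with hyperplane class $h$. Apply Lemma \ref{lem:cone} to $A|_\Lambda$. The singular points of $S$ are the finitely many points of $D_2\cap\Lambda$. Each has corank two, and is an isolated double point whose tangent cone has rank at least two, that is, a singularity of type $\mathsf A_j$. In particular $S$ is normal and irreducible.

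Let $B$ be a symmetric matrix of linear forms on $\Lambda$ whose determinant is an equation of $S$. Define $M_B$ by
\begin{equation}\label{eq:res}
0\to\cO_\Lambda(-1)^n\xrightarrow{\ B\ }\cO_\Lambda^n\to M_B\to0 .
\end{equation}
This is a Cohen--Macaulay sheaf of rank one on $S$, hence it is reflexive. Dualizing \eqref{eq:res} and using the symmetry of $B$ we get $M_B\cong\mathcal Hom(M_B,\cO_S(n-1))$, so that
$$2[M_B]=(n-1)h\quad\text{in }\Cl(S).$$
We have $H^0(M_B)=\CC^n$ and $H^1(M_B)=0$. A homomorphism between two such sheaves lifts uniquely to the resolutions \eqref{eq:res}, where it is given by two constant matrices. We write $M_A$ for the sheaf defined by $A|_\Lambda$.

\begin{lemma0}\label{lem:scalar}
If $N$ is a constant matrix and $AN$ is symmetric on $\Lambda$, then $N$ is scalar.
\end{lemma0}

\begin{proof}
The identity $AN=N^TA$ defines an endomorphism of $M_A$ acting as $N^T$ on global sections. Every endomorphism of a reflexive sheaf of rank one on $S$ is a scalar.
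\end{proof}

For a reflexive sheaf $M$ of rank one on $S$, let $\delta(M)$ be the length of the subscheme of $\Lambda$ defined by the first Fitting ideal of $M$ as an $\cO_\Lambda$-module. This subscheme is supported where $M$ is not invertible on $S$. For $M=M_B$ it is defined by the minors of order $n-1$ of $B$, so $\delta(M_B)=\binom{n+1}3$ by (J3).

\begin{lemma0}\label{lem:max}
Let $M$ be a reflexive sheaf of rank one on $S$ with $2[M]=(n-1)h$ and $\delta(M)\ge\binom{n+1}3$. Then $M\cong M_A$.
\end{lemma0}

\begin{proof}
Let $p$ be a singular point of $S$. The class group of $\widehat\cO_{S,p}$ is cyclic, so it has at most one element of order two. The local classes of $M$ and $M_A$ are killed by $2$, and that of $M_A$ is nonzero because $p$ has corank two. So either $M$ is invertible at $p$, or the completed stalks of $M$ and $M_A$ at $p$ are isomorphic. In the first case $p$ contributes $0$ to $\delta(M)$ and a positive amount to $\delta(M_A)$. In the second case the two contributions are equal.

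Since $\delta(M)\ge\delta(M_A)$, the second case holds at every singular point. Hence $[M]-[M_A]$ is the class of a line bundle, whose square is trivial. Every surface in $\PP^3$ is simply connected, by the Lefschetz theorem \cite[\S3.1]{Laz}. Thus $S$ has no connected \'etale double cover, and the line bundle is trivial.
\end{proof}

We can now prove the criterion.

\begin{thm0}\label{thm:criterion}
Assume \eqref{eq:hyp}. If $B$ is a symmetric matrix of linear forms on $W$ with $\det B=\det A$, then $PBP^T=A$ for some $P\in\GL_n(\CC)$.
\end{thm0}

\begin{proof}
By Lemma \ref{lem:max} we have $M_B\cong M_A$, so $PB=AQ$ on $\Lambda$ for some $P,Q\in\GL_n(\CC)$. Then $AQP^T=PBP^T$ is symmetric on $\Lambda$, and $QP^T$ is scalar by Lemma \ref{lem:scalar}. After rescaling $P$, the matrix $B'=PBP^T$ coincides with $A$ on $\Lambda$. In particular $\det(P)^2=1$, so $\det B'=\Delta$ on all of $W$. For $[x]\in\Lambda$ and any $y\in W$ we get
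$$\tr(\adj A(x)\,B'(y))=\partial_y\Delta(x)=\tr(\adj A(x)\,A(y)).$$
By (J1), applied to $A|_\Lambda$, it follows that $B'(y)=A(y)$.
\end{proof}

To control the indeterminacy of the Hessian map we need a version of this theorem for limits. Let $R$ be the local ring of a smooth curve $C$ at a point $0$, with uniformizer $t$ and fraction field $L$. A form or a matrix is \emph{integral} if its coefficients lie in $R$, and a bar denotes reduction modulo $t$.

\begin{prop0}\label{prop:limit}
Assume \eqref{eq:hyp}. Let $B$ be a symmetric matrix of linear forms on $W$ with coefficients in $L$. Suppose that $\det B$ is a nonzero multiple of an integral form $\Delta'$ whose reduction is $\Delta$. Then there are $P\in\GL_n(L)$ and $\lambda\in L^*$ such that $\lambda PBP^T$ is integral, with reduction $A$.
\end{prop0}

\begin{proof}
We shrink $C$ around $0$ whenever necessary. Let $\cS\subset\Lambda\times C$ be defined by $\Delta'=0$. Its fibre over $0$ is $S$, which has rational double points. So all fibres have isolated singularities, and $\cS$ is normal and klt by inversion of adjunction \cite[Theorem 5.50]{KM}.

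On $\cS\setminus S$ the cokernel of $B$ is reflexive of rank one, and twice its class is $(n-1)h$. Extend it to a reflexive sheaf $\cM$ on $\cS$. Since $S$ is an irreducible principal divisor, $2[\cM]=(n-1)h$ on $\cS$. The sheaf of a $\mathbb Q$-Cartier Weil divisor on a klt variety is Cohen--Macaulay \cite[Corollary 5.25]{KM}. Hence $\cM$ is flat over $C$ and $M=\cM|_S$ is reflexive of rank one. Restricting to the smooth locus of $S$ we see that $2[M]=(n-1)h$.

The first Fitting ideal of $\cM$ defines a scheme which is finite over $C$, and its formation commutes with base change. By (J3) its general fibre has length $\binom{n+1}3$. So $\delta(M)\ge\binom{n+1}3$ by semicontinuity, and $M\cong M_A$ by Lemma \ref{lem:max}.

As $H^1(M_A)=0$, the surjection $\cO_\Lambda^n\to M_A$ lifts to a surjection $\cO^n\to\cM$ on $\Lambda\times C$. Its kernel is flat over $C$ and restricts to $\cO_\Lambda(-1)^n$ over $0$. Since $H^1(\cO_\Lambda)=0$, the kernel is $\cO(-1)^n$. Thus $\cM$ is the cokernel of an integral matrix $A'$ of linear forms on $\Lambda$, with $\overline{A'}=A|_\Lambda$.

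Comparing the two resolutions over $L$, we get $PB=A'Q$ on $\Lambda$ with $P,Q\in\GL_n(L)$. Choose $\lambda\in L^*$ so that $N=\lambda QP^T$ is integral with $\overline N\ne0$, and put $B'=\lambda PBP^T$. On $\Lambda$ we have $B'=A'N$, so $A\overline N$ is symmetric there. By Lemma \ref{lem:scalar}, after multiplying $\lambda$ by a constant, $\overline N$ is the identity. So $B'|_\Lambda$ is integral with reduction $A|_\Lambda$. Consequently $\det B'=u\Delta'$ with $u\in R$ and $\overline u=1$.

Finally, for $[x]\in\Lambda$ and $y\in W$,
$$\tr(\adj B'(x)\,B'(y))=u\,\partial_y\Delta'(x).$$
If $B'(y)$ had a pole at $0$, its leading coefficient would contradict (J1) for $A|_\Lambda$. So $B'(y)$ is integral. Reducing the identity modulo $t$ and using (J1) again, we get $\overline{B'}(y)=A(y)$.
\end{proof}

\begin{rem0}
The system of quadrics defining a smooth complete intersection is regular, by the Jacobian criterion. So Theorem \ref{thm:criterion} shows that a smooth complete intersection of four or more quadrics is determined by its discriminant hypersurface, provided this is normal and its general surface section has only double points. The assumption $\dim W\ge4$ is needed, because the symmetric representations of a smooth plane curve correspond to its non-effective theta characteristics \cite{Bea}.
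\end{rem0}

\section{The rank loci of the Hessian matrix of a smooth cubic}\label{sec:loci}

In this section we show that the Hessian matrix of any $f\in U_r$, $r\ge3$, satisfies \eqref{eq:hyp}. Let $n=r+1\ge3$ and let $f$ be a smooth cubic form on $V=\CC^n$. We write
$$f(x,y,z)=\partial_x\partial_y\partial_zf,\qquad xy=f(x,y,\cdot\,)\in V^\vee .$$
The Hessian matrix $A$ of $f$ is given by $A(x)y=xy$. We use the notation of Section \ref{sec:quadrics} with $W=V$, so $K_x=\{y\mid xy=0\}$. Let $\widehat H$ and $\widehat D_k$ be the affine cones over $H_f$ and $D_k$.

The form $f$ is a direct sum if and only if $V=V_1\oplus V_2$ with $V_1,V_2\ne0$ and $V_1V_2=0$. Smoothness means that $x^2\ne0$ for $x\ne0$. Thus $A$ has no base points, so it is regular, and the polar map
$$F\colon V\to V^\vee,\qquad F(x)=x^2,$$
is finite of degree $2^n$. Its differential at $x$ is $2A(x)$. We will repeatedly use the fact that a morphism with finite fibres is an immersion at the general point of any irreducible subvariety of the source, when restricted to that subvariety.

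\begin{lemma0}\label{lem:tangent}
Let $X\subset V$ be an irreducible subvariety, $x\in X$ a general point and $T=T_xX$. Then $T\cap K_x=0$ and $f(T,K_x,K_x)=0$.
\end{lemma0}

\begin{proof}
The first assertion says that $F|_X$ is an immersion at $x$. Near $x$ the kernels form a vector bundle on $X$. Extend $k\in K_x$ to a local section and differentiate $xk=0$ along $t\in T$. This gives $tk+x\dot k=0$. Evaluating at $k'\in K_x$ we get $f(t,k,k')=0$.
\end{proof}

In particular $\codim\widehat D_k\ge k$. With Lemma \ref{lem:cone} we recover that $H_f$ is reduced, with singular locus $D_2$ (see \cite{BFP1, BFP2}). Consider now
$$\Gamma=\{(x,y)\in V\times V\mid xy=0\}.$$
Since $(x+y)^2-(x-y)^2=4xy$, the map $(x,y)\mapsto(x+y,x-y)$ identifies $\Gamma$ with the fibre product $V\times_{V^\vee}V$ of $F$ with itself. Hence the maps
$$\sigma\colon\Gamma\to V,\quad\sigma(x,y)=x+y,\qquad\qquad\Phi\colon\Gamma\to V^\vee,\quad\Phi(x,y)=x^2+y^2,$$
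are finite. As $\Gamma$ is defined by $n$ equations, it has pure dimension $n$, and each component dominates $V^\vee$.

The next proposition is the key step.

\begin{prop0}\label{prop:key}
Assume that $f$ is not a direct sum. Let $y$ be a general point of any irreducible component of $\widehat H$, and let $K_y=\langle x\rangle$. Then $K_x=\langle y\rangle$.
\end{prop0}

\begin{proof}
For $y\in\widehat H\setminus\widehat D_2$ put $a(y)=\dim K_x$, where $K_y=\langle x\rangle$. This function is constant on a dense open subset of each component of $\widehat H$. Choose a component $Y$ for which this constant $a$ is largest. Then
$$\Sigma=\{y\in\widehat H\setminus\widehat D_2\mid a(y)>a\}$$
has dimension at most $n-2$. We assume $a\ge2$ and prove that $f$ is a direct sum.

\smallskip\noindent\emph{Step 1: the operators $\phi_k$.}
Let $Z$ be the closure of $\{(x,y)\in\Gamma\mid y\in Y\setminus\widehat D_2\}$. It is irreducible of dimension $n$, hence it is a component of $\Gamma$. The closure $X$ of its first projection is a cone, whose general point has corank $a$. Choose a smooth dense open subset $X^\circ\subset X$ on which the corank is $a$ and the conclusions of Lemma \ref{lem:tangent} hold. The vector bundle
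$$Z^\circ=\{(x,k)\mid x\in X^\circ,\ k\in K_x\}$$
is irreducible, lies in $\Gamma$ and contains a dense subset of $Z$. So it is dense in $Z$, and $\dim X=n-a$.

Let $x\in X^\circ$, and write $K=K_x$ and $T=T_xX$. Then
$$V=T\oplus K,\qquad x\in T,\qquad f(T,K,K)=0 .$$
Products of elements of $K$ vanish on $T$, so we may regard them as elements of $K^\vee$. It follows that $f|_K$ is smooth. Also the product $\sym^2K\to K^\vee$ is surjective, since an element $k\in K$ with $f(k,K,K)=0$ has $k^2=0$.

Multiplication by $x$ is an isomorphism from $T$ onto the annihilator $K^\perp$, and $KT\subset K^\perp$. So for $k\in K$ we can define $\phi_k\in\End(T)$, linear in $k$, by
$$x\cdot\phi_k(t)=kt .$$
The operator $\phi_k$ kills $x$, and it is self-adjoint for the nondegenerate form $b=f(x,\cdot\,,\cdot\,)$ on $T$. Differentiating $xk=0$, we find that the tangent space of $Z^\circ$ at $(x,k)$ is
\begin{equation}\label{eq:TZ}
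\{(t,\ k'-\phi_k(t))\mid t\in T,\ k'\in K\}.
\end{equation}

\smallskip\noindent\emph{Step 2: the Clifford relations.}
We claim that there is a linear map $\psi\colon K^\vee\to\End(T)$ with
\begin{equation}\label{eq:cliff}
\phi_k\phi_{k'}+\phi_{k'}\phi_k=2\psi(kk')\qquad\text{for all }k,k'\in K .
\end{equation}
The product $\sym^2K_x\to V^\vee$ has constant rank $a$ on $X^\circ$. So a tensor in its kernel extends to a local section of the kernel, that is, to a relation $\sum k_ik_i'=0$ between local sections of $Z^\circ$. Differentiate this relation along $t\in T$ and evaluate at $t'\in T$. By \eqref{eq:TZ} and $f(T,K,K)=0$ we obtain
$$0=\sum_i f(k_i',\phi_{k_i}t,t')+f(k_i,\phi_{k_i'}t,t')=b\Big(\sum_i(\phi_{k_i'}\phi_{k_i}+\phi_{k_i}\phi_{k_i'})t,\ t'\Big).$$
So the left side of \eqref{eq:cliff}, as a linear map on $\sym^2K$, vanishes on the kernel of the product. This proves the claim.

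Next, the linear map $K\otimes K^\vee\to\End(T)$ given by $k\otimes\xi\mapsto[\phi_k,\psi(\xi)]$ vanishes on the tensors $k\otimes k^2$, because $\psi(k^2)=\phi_k^2$. These tensors span $K\otimes K^\vee$. Indeed, a linear form vanishing on all of them is a linear syzygy between the partial derivatives of $f|_K$, and a regular sequence of quadrics has no nonzero linear syzygy. Therefore
\begin{equation}\label{eq:central}
\phi_k^2\text{ commutes with }\phi_{k'}\text{ for all }k,k'\in K .
\end{equation}

\smallskip\noindent\emph{Step 3: there are no opposite eigenvalues.}
The differential of $\Phi|_{Z^\circ}$ at $(x,k)$ sends the vector in \eqref{eq:TZ} to
$$2xt+2k(k'-\phi_kt)=2x(t-\phi_k^2t)+2kk' .$$
Let $E\subset Z^\circ$ be the closed set of points where both $1$ and $-1$ are eigenvalues of $\phi_k$. Along $E$ this differential has a kernel of dimension at least two. Since $\Phi$ is generically an immersion on each component of $E$, and $Z^\circ$ is smooth, we get $\dim E\le n-2$. The points where $\phi_k$ has two opposite nonzero eigenvalues are obtained from $E$ by rescaling $k$. So they form a set of dimension at most $n-1$, which misses the general point of $Z^\circ$.

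\smallskip\noindent\emph{Step 4: the operators commute.}
From now on $x$ is a fixed general point of $X^\circ$. Let $y\in K$ be general. Then $y$ is a general point of $Y$ and $K_y=\langle x\rangle$, so $\ker\phi_y=\langle x\rangle$. By Lemma \ref{lem:tangent} we have $V=T_yY\oplus\langle x\rangle$, and $x^2$ vanishes on $T_yY$. As $x^2\neq0$, it follows that $b(x,x)=f(x,x,x)\ne0$. Thus $T=\langle x\rangle\oplus T'$, where $T'$ is the $b$-orthogonal of $x$, and every $\phi_k$ preserves $T'$. If $T'=0$, then $V=\langle x\rangle\oplus K$ with $xK=0$ and we are done. So let $T'\ne0$.

On $T'$ the operator $\phi_y$ is invertible and has no two opposite eigenvalues. Hence it is a polynomial in $\phi_y^2$: take a polynomial which, for each eigenvalue $\lambda$, agrees to high order at $\lambda^2$ with the branch of the square root having value $\lambda$. By \eqref{eq:central}, $\phi_y$ commutes with all $\phi_k$. Since $y$ is general in $K$, the operators $\phi_k$ commute with each other, and \eqref{eq:cliff} becomes
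\begin{equation}\label{eq:comm}
\phi_k\phi_{k'}=\psi(kk').
\end{equation}

Take a common eigenvector in $T'$, on which $\phi_k$ acts by a scalar $\ell(k)$. The linear form $\ell$ is nonzero because $\phi_y$ is invertible on $T'$. By \eqref{eq:comm}, the quadratic form $\ell^2$ factors through the product $\sym^2K\to K^\vee$. So there is $e\in K$, $e\neq0$, with
$$f(e,k,k')=\ell(k)\ell(k')\qquad\text{for all }k,k'\in K .$$
Put $K'=\ker\ell$, of dimension $a-1\ge1$. Then $eK'=0$. Since $e^2\ne0$, we get $K=\langle e\rangle\oplus K'$. By \eqref{eq:comm},
\begin{equation}\label{eq:zero}
\phi_e\phi_{k'}=0\qquad\text{for all }k'\in K'.
\end{equation}

\smallskip\noindent\emph{Step 5: the splitting.}
Let $k'\in K'$ be general. For $t\in T$ and $k\in K$ we have
$$(x+k')(t+k)=x(t+\phi_{k'}t)+k'k ,$$
where the two summands lie in the complementary subspaces $K^\perp$ and $T^\perp$. The operator $1+\phi_{k'}$ is invertible, since this is true for $k'=0$. The cubic $f|_{K'}$ is smooth, because squares of elements of $K'$ vanish on $T$ and on $e$. So its Hessian is nonzero, and multiplication by $k'$ is injective on $K'$. We conclude that $K_{x+k'}=\langle e\rangle$, and so $a(x+k')=\dim K_e$.

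As $\sigma$ is finite, $\sigma^{-1}(\Sigma)\cap Z^\circ$ has dimension at most $n-2$. Its fibre over the general point $x$ has therefore dimension at most $a-2$, which is less than $\dim K'$. Hence $x+k'\notin\Sigma$, that is, $\dim K_e\le a$. On the other hand $K_e$ contains $K'\oplus\ker\phi_e$. So $\ker\phi_e=\langle x\rangle$, and $\phi_e$ is invertible on $T'$.

Now \eqref{eq:zero} gives $\phi_{k'}=0$ for all $k'\in K'$, which means $K'T=0$. Thus $V=K'\oplus(\langle e\rangle\oplus T)$, and the product of these two subspaces is zero. Hence $f$ is a direct sum.
\end{proof}

\begin{thm0}\label{thm:loci}
Let $r\ge2$ and let $f$ be a smooth cubic which is not a direct sum. Then $H_f$ is irreducible and normal, and
$$\codim D_k\ge k+1\qquad\text{for all }k\ge2 .$$
Moreover the polar map $\PP(V)\to\PP(V^\vee)$ has the full symmetric group of degree $2^r$ as monodromy group.
\end{thm0}

\begin{proof}
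We compute the monodromy group $G$ of $F\colon V\to V^\vee$. It acts transitively on a general fibre, and it is generated by the local monodromies around the components of the branch divisor $F(\widehat H)$.

Let $\xi$ be a general point of one of these components. Every $y\in\widehat H$ over $\xi$ is a general point of a component of $\widehat H$. By Lemma \ref{lem:tangent}, the tangent hyperplane of the branch divisor at $\xi$ is $yV=K_y^\perp$. So all these points $y$ have the same kernel $\langle x\rangle$, and by Proposition \ref{prop:key} they lie on the line $K_x$. Hence there are exactly two of them, $y$ and $-y$. The ramification index is two at both, since the Jacobian $\Hess(f)$ is reduced.

Label the general fibre as $\pm p_1,\dots,\pm p_m$, where $m=2^r\ge4$. We have shown that $G$ is generated by elements which exchange $p_i$ with $\varepsilon p_j$ and $-p_i$ with $-\varepsilon p_j$, for some $i\ne j$ and some sign $\varepsilon$, and fix the other points. Join $i$ and $j$ by an edge for each generator. The resulting graph is connected, by transitivity. After relabelling some $p_i$ as $-p_i$, we have $\varepsilon=1$ along a spanning tree, so $G$ contains all permutations of $p_1,\dots,p_m$. By transitivity again, some generator has $\varepsilon=-1$. So $G$ is the group of all signed permutations with an even number of sign changes. This proves the last assertion.

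Since $m\ge3$, the group $G$ has three orbits on ordered pairs $(p,q)$ of points of the fibre, namely $q=p$, $q=-p$ and $q\ne\pm p$. These orbits correspond to the components of $\Gamma\cong V\times_{V^\vee}V$. So $\Gamma$ has exactly one component besides $V\times0$ and $0\times V$.

Let $X$ be a component of $\widehat D_k$ of codimension $k$, with $1\le k\le n-1$. The pairs $(x,y)$ with $x\in X$ general and $y\in K_x$ fill a component of $\Gamma$. Its first projection is dense in $X$, so it is neither $V\times0$ nor $0\times V$. Hence there is at most one such $X$, for all these $k$ together. The components of $\widehat H$ are examples with $k=1$. So $\widehat H$ is irreducible and $\codim D_k\ge k+1$ for $2\le k\le n-1$, while $D_n$ is empty. Finally the hypersurface $H_f$ is normal, because its singular locus $D_2$ has codimension at least three in $\PP^r$.
\end{proof}

\begin{rem0}
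The bound is sharp. Take $f=\sum_{i=0}^{r+1}c_i\ell_i^3$ with general linear forms $\ell_i$ and scalars $c_i$. Then the corank is at least $k$ wherever $k+1$ of the $\ell_i$ vanish.
\end{rem0}

\section{The fibres of the Hessian map on smooth cubics}\label{sec:fibres}

By Theorem \ref{thm:loci}, the Hessian matrix $A$ of any $f\in U_r$ with $r\ge3$ satisfies \eqref{eq:hyp}. For $N\in\End(V)$, the matrix $AN$ is symmetric exactly when $x\cdot Ny=y\cdot Nx$ for all $x,y$. These endomorphisms form the centre of $f$ in the sense of Harrison \cite{Har}. So Lemma \ref{lem:scalar} reads:
\begin{equation}\label{eq:centre}
\text{if }x\cdot Ny=y\cdot Nx\text{ for all }x,y\in V,\text{ then }N\text{ is scalar}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (ii) is Theorem \ref{thm:criterion}.

For (i), rescale $g$ so that $\Hess(g)=\Hess(f)$. By (ii) there is $Q\in\GL(V)$ with $g(x,y,z)=f(x,Qy,Qz)$. The left side is symmetric in $x$ and $y$, and $Q$ is invertible, so $x\cdot Qy=y\cdot Qx$. By \eqref{eq:centre}, $Q$ is scalar and $g$ is a multiple of $f$.

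We prove (iii). Property \eqref{eq:centre} is an open condition on $f$. It fails for a direct sum, as one sees by taking for $N$ the projection onto a summand. So $U_r$ is open.

Next we show that the differential of $h_{3,r}$ at $f$ is injective. Let $g$ be a cubic representing a vector in its kernel, with Hessian matrix $B$. Then $\tr(\adj(A)B)$ is a multiple of $\det A$. Subtracting a multiple of $f$ from $g$, we may assume that it is zero. By (J2),
$$g(x,y,z)=f(x,Ny,z)+f(x,y,Nz)$$
for some $N\in\End(V)$. Symmetry in $x$ and $y$ gives $x\cdot Ny=y\cdot Nx$. So $N$ is scalar and $g$ is a multiple of $f$.

Let $G_{3,r}$ be the closure of the graph of $h_{3,r}$, and let $\pi\colon G_{3,r}\to H_{3,r}$ be the second projection. We regard $U_r$ as an open subset of $G_{3,r}$. We claim that $f$ is the only point of $G_{3,r}$ over $h_{3,r}(f)$.

Any such point is the limit of a curve whose general point lies in the graph. With the notation of Proposition \ref{prop:limit}, this curve is a cubic $g$ with coefficients in $L$ whose Hessian matrix satisfies the assumption of that proposition. So there are $Q\in\GL_n(L)$, $\mu\in L^*$ and an integral symmetric matrix $B'$ with reduction $A$, such that
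$$g(x,y,z)=\mu\,B'(x)(Qy,Qz).$$
Rescaling $Q$ and $\mu$, we may assume that $Q$ is integral and $\overline Q\ne0$. Symmetry in $x$ and $y$ gives $B'(x)Qy=B'(y)Qx$, which reduces to $x\cdot\overline Qy=y\cdot\overline Qx$. By \eqref{eq:centre}, $\overline Q$ is a nonzero scalar. So $\mu^{-1}g$ is integral and its reduction is a nonzero multiple of $f$. This proves the claim.

It follows that $h_{3,r}(U_r)$ is the complement in $H_{3,r}$ of the closed set $\pi(G_{3,r}\setminus U_r)$, and that $U_r\to h_{3,r}(U_r)$ is proper. A proper bijective morphism of varieties with injective differential is an isomorphism.
\end{proof}

\begin{coro0}\label{cor:abstract}
Let $r\ge4$, let $f\in U_r$, and let $g$ be a cubic with nonzero Hessian. Every isomorphism of schemes $H_f\to H_g$ is induced by a projectivity which maps $\{f=0\}$ to $\{g=0\}$. In particular ${\rm Aut}(H_f)$ is the group of projectivities preserving $\{f=0\}$.
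\end{coro0}

\begin{proof}
The Picard group of any hypersurface of dimension at least three is generated by $\cO(1)$, see \cite[Exp.~XII]{Gro}. So the isomorphism is induced by a projectivity. Since the Hessian map is equivariant, we conclude by Theorem \ref{thm:main}(i).
\end{proof}

We turn to direct sums. Any smooth cubic can be written as $f=f_1+\dots+f_s$, where $V=V_1\oplus\dots\oplus V_s$ and $f_i$ is a smooth cubic on $V_i$ which is not a direct sum. No $V_i$ has dimension two, since a smooth binary cubic is a sum of two cubes. If $\dim V_i=3$, then $H_{f_i}$ is a smooth plane cubic by Theorem \ref{thm:loci}. It is classical that such a curve is the Hessian of exactly three cubics, all of them smooth \cite[\S3.2]{Dol}.

\begin{thm0}\label{thm:fibres}
Let $f=f_1+\dots+f_s$ be as above, and let $\tau$ be the number of indices with $\dim V_i=3$. The smooth cubics whose Hessian is proportional to $\Hess(f)$ are exactly the forms
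$$c_1g_1+\dots+c_sg_s,\qquad c_i\in\CC^*,$$
where $g_i=f_i$ if $\dim V_i\ne3$, and $g_i$ is one of the three cubics on $V_i$ with Hessian curve $H_{f_i}$ if $\dim V_i=3$. So the fibre of $h_{3,r}$ through $f$, among smooth cubics, is a disjoint union of $3^\tau$ tori of dimension $s-1$.
\end{thm0}

\begin{proof}
We have $\Hess(f)=\prod_i\Delta_i$ with $\Delta_i=\Hess(f_i)$, so the listed forms have the required Hessian. Each $\Delta_i$ is irreducible, by Theorem \ref{thm:loci} if $\dim V_i\ge3$ and trivially if $\dim V_i=1$.

Let $v\in V_i$ be nonzero. Then $v^2\ne0$, so by Lemma \ref{lem:cone} the multiplicity of $\Delta_i$ at $v$ is smaller than its degree, and $\partial_v\Delta_i\ne0$. (This is clear if $\dim V_i=1$.) Therefore
$$\{v\in V\mid\partial_v\Delta_i=0\}=\bigoplus_{j\ne i}V_j .$$
So the irreducible factors of $\Hess(f)$ determine the number $s$ and the subspaces $V_i$.

Now let $g$ be smooth with the same Hessian, up to a scalar. Applying the same argument to $g$, we find that $g$ is a sum of cubics on the same spaces $V_i$, with Hessians proportional to the $\Delta_i$. If $\dim V_i\ge4$, the summand on $V_i$ is a multiple of $f_i$ by Theorem \ref{thm:main}. The cases $\dim V_i=1$ and $\dim V_i=3$ are clear.
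\end{proof}

The next example shows that Theorem \ref{thm:main} does not extend to degree four. It also shows that the birational map $h_{4,2}$ is not injective on smooth curves which are not direct sums.

\begin{exa}\label{ex:quartic}
Let $q=\sum_{i=1}^nx_i^2$ and $f_\mu=\sum_{i=1}^nx_i^4+3\mu q^2$. The Hessian matrix has entries $12\big((x_i^2+\mu q)\delta_{ij}+2\mu x_ix_j\big)$. If $e_k$ is the $k$-th elementary symmetric function of $x_1^2,\dots,x_n^2$, then
$$12^{-n}\Hess(f_\mu)=\sum_{k=0}^n(1+2k\mu)\,e_k\,(\mu q)^{n-k}.$$
For $n=4$ the right side is
$$(1+8\mu)e_4+\mu(1+6\mu)e_3q+\mu^2(1+4\mu)e_2q^2+\mu^3(1+3\mu)q^4 .$$
Let $\mu=(-3\pm\sqrt3)/12$ be a root of $24\mu^2+12\mu+1$. Then
$$\mu(1+6\mu)=-\frac{1+8\mu}4,\qquad\mu(1+4\mu)=-\frac{1+6\mu}6,\qquad\mu(1+3\mu)=-\frac{1+4\mu}8 .$$
So, for both roots, $\Hess(f_\mu)$ is a nonzero multiple of
$$192e_4-48e_3q+8e_2q^2-q^4 .$$
In the same way, for $n=3$ both Hessians are nonzero multiples of $48e_3-8e_2q+q^3$.

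The two quartics are smooth, because a singular point with $j$ nonzero coordinates forces $\mu=-1/(3j)$. Since $\mu$ is irrational, the second derivatives of $f_\mu$ are linearly independent, so $f_\mu$ is not a direct sum.
\end{exa}

We do not know whether, for fixed $d\ge4$ and $r$ large, every smooth form which is not a direct sum is determined by its Hessian.

\section{The singularities of the Hessian hypersurface}\label{sec:sing}

We use the terminology of \cite{KM}. Theorem \ref{thm:CY} will follow from Theorem \ref{thm:loci} and a local estimate.

\begin{lemma0}\label{lem:lct}
Let $A\colon\CC^\kappa\to\sym^2V^\vee$ be an affine map with linear part $A_1$, and let $x$ be a point of corank $c$. Assume that the quadrics $A_1(w)$ have no common zero in $\PP(K_x)$. Then $\kappa\ge c$, and the ideal $(\det A)\,\mathfrak m_x^{\kappa-c}$ has log canonical threshold at least $1$ at $x$. In particular $(\CC^\kappa,\{\det A=0\})$ is log canonical at $x$.
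\end{lemma0}

\begin{proof}
Fewer than $c$ quadrics have a common zero in $\PP^{c-1}$, so $\kappa\ge c$. We argue by induction on $\kappa$, the case $\kappa=0$ being trivial. Put $A_0(w)=A_1(w)|_{K_x}$. As in Lemma \ref{lem:cone}, the leading form of $\det A$ at $x$ is a multiple of $\Delta_0=\det A_0$, which is nonzero of degree $c$. Log canonical thresholds do not increase under specialization \cite[\S9.5.D]{Laz}. So it is enough to treat the ideal $\Delta_0\,\mathfrak m_0^{\kappa-c}$.

The system $A_0$ has no base points, and $A_0(w)$ vanishes on its own kernel. Hence the restriction of $A_0$ to an affine hyperplane not containing $0$ satisfies the assumption of the lemma at every point. By induction, $(\PP^{\kappa-1},\{\Delta_0=0\})$ is log canonical.

Blow up the origin. Let $E$ be the exceptional divisor and $H'$ the strict transform of $\{\Delta_0=0\}$. The ideal pulls back to $\cO(-H'-\kappa E)$, and the relative canonical divisor is $(\kappa-1)E$. So we need that $H'+E$ is log canonical on the blow-up. This holds because the pair is locally the product of $(\PP^{\kappa-1},\{\Delta_0=0\})$ and $(\CC,0)$.
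\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CY}]
Since $A(x)$ vanishes on $K_x$, Lemma \ref{lem:lct} applies to the Hessian matrix at every point of an affine chart of $\PP^r$. So $(\PP^r,H_f)$ is log canonical.

Assume that $f$ is not a direct sum. Suppose that some exceptional divisor over $\PP^r$ has discrepancy $-1$ for this pair. Let $Z$ be its centre, of codimension $\kappa\ge2$, and let $c$ be the corank at the general point of $Z$. In an affine chart, take a general affine subspace $Y$ of dimension $\kappa$. It meets $Z$ transversally at a general point $x$ of $Z$. By Bertini's theorem a log resolution restricts to a log resolution over $Y$, with the same discrepancies. So there is a divisor over $Y$, with centre $x$, which has discrepancy $-1$ for $(Y,H_f|_Y)$.

By Lemma \ref{lem:tangent}, the quadrics $A(t)$ with $t$ tangent to $Z$ vanish on $K_x$. Hence Lemma \ref{lem:lct} applies to $A|_Y$ at $x$. The ideal $\mathfrak m_x$ has positive order along our divisor, so the lemma forces $\kappa=c$. Then $Z$ is a subvariety of $D_\kappa$ of codimension $\kappa$, which contradicts Theorem \ref{thm:loci}.

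Thus $(\PP^r,H_f)$ is purely log terminal. The hypersurface $H_f$ is normal by Theorem \ref{thm:loci}, and it is klt by adjunction \cite[Theorem 5.50]{KM}. It has degree $r+1$, so its canonical bundle is trivial. Its discrepancies are then integers greater than $-1$, so its singularities are canonical.
\end{proof}

{\small
\begin{thebibliography}{BHORS}

\bibitem[AR]{AR} A. Adler, S. Ramanan, \emph{Moduli of abelian varieties}, Lecture Notes in Math. 1644, Springer, 1996.

\bibitem[Bea]{Bea} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. 48 (2000), 39--64.

\bibitem[Beo]{Beo} V. Beorchia, \emph{On the generic injectivity of Hessian maps of ternary forms}, arXiv:2406.05423.

\bibitem[BHORS]{BHORS} G. Blekherman, J. Hauenstein, J. C. Ottem, K. Ranestad, B. Sturmfels, \emph{Algebraic boundaries of Hilbert's SOS cones}, Compos. Math. 148 (2012), 1717--1735.

\bibitem[BR]{BR} M. Brassil, Z. Reichstein, \emph{On the number of symmetric presentations of a determinantal hypersurface}, arXiv:2010.09900.

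\bibitem[Br]{Br} D. Bricalli, \emph{Linear spaces in Hessian loci of cubic hypersurfaces}, arXiv:2603.23207.

\bibitem[BFP1]{BFP1} D. Bricalli, F. F. Favale, G. P. Pirola, \emph{On the Hessian of cubic hypersurfaces}, Int. Math. Res. Not. (2024), no. 10, 8672--8694.

\bibitem[BFP2]{BFP2} D. Bricalli, F. F. Favale, G. P. Pirola, \emph{On the irreducibility of Hessian loci of cubic hypersurfaces}, arXiv:2406.12024.

\bibitem[Cat]{Cat} F. Catanese, \emph{Babbage's conjecture, contact of surfaces, symmetric determinantal varieties and applications}, Invent. Math. 63 (1981), 433--465.

\bibitem[CO1]{CO1} C. Ciliberto, G. Ottaviani, \emph{The Hessian map}, Int. Math. Res. Not. (2022), no. 8, 5781--5817.

\bibitem[CO2]{CO2} C. Ciliberto, G. Ottaviani, \emph{The general ternary form can be recovered by its Hessian}, with an appendix by J. Caro and J. Duque-Rosero, arXiv:2406.05382.

\bibitem[DS]{DS} A. Dimca, G. Sticlaru, \emph{On the birationality of the Hessian maps of quartic curves and cubic surfaces}, arXiv:2111.01087.

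\bibitem[Dol]{Dol} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem[GT]{GT} S. Goto, S. Tachibana, \emph{A complex associated with a symmetric matrix}, J. Math. Kyoto Univ. 17 (1977), 51--54.

\bibitem[Gro]{Gro} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[Har]{Har} D. K. Harrison, \emph{A Grothendieck ring of higher degree forms}, J. Algebra 35 (1975), 123--138.

\bibitem[Joz]{Joz} T. J\'ozefiak, \emph{Ideals generated by minors of a symmetric matrix}, Comment. Math. Helv. 53 (1978), 595--607.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge University Press, 1998.

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

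\bibitem[Seg]{Seg} B. Segre, \emph{The non-singular cubic surfaces}, Oxford University Press, 1942.

\end{thebibliography}}

\end{document}
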